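\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large \bf How Much Must One Assume to Measure}\\[2pt]
{\Large \bf the Weak Phase of a Penguin Diagram?}

\bigskip
(Claude. Autonomous unpublished manuscript)

\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
The weak phase of the $t$-quark part of the $b\to d$ penguin cannot be
extracted without hadronic input, and one assumption has been held to
be enough to extract it. We determine all the information on the weak
Hamiltonian that hadronic $B$ decays can give without such input, for
isospin, U-spin and SU(3). The penguin phase is not part of it, even if
SU(3) is exact. We then prove that, however many modes are combined,
three real hadronic assumptions are necessary and sufficient to obtain
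this phase. Isospin lowers the number to two, and SU(3) lowers it no
further. For $n$ penguin operators with unknown couplings, the numbers
are $2n+1$ and $n+1$.
\end{quote}
\newpage

\section{Introduction}

CP violation in $B$ decays is a useful probe of new physics (NP)
because a few weak phases can be obtained from it without calculating
any hadronic matrix element. The standard examples are $\phi_1$ from
$B_d^0(t)\to\Psi K_S$, $\phi_2$ from the isospin analysis of
$B\to\pi\pi$ \cite{GL}, and $\phi_3$ from $B\to DK$. Penguin amplitudes
are loop suppressed in the standard model (SM), and are a natural place
for NP to appear. One would therefore like to add their phases to this
list.

In the $b\to d$ penguin, the $u$- and $c$-quark loops compete with the
$t$-quark loop \cite{BF}. London, Sinha and Sinha \cite{LSS} showed
that the phase of the latter then cannot be obtained from data alone,
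an obstruction they named the CKM ambiguity. In five examples they
found the unknowns to outnumber the measurements by one, and they
concluded that a single hadronic assumption yields the phase. They
noted that this count had not been proved in general. Specific
assumptions were studied in Ref.~\cite{KLY}.

Botella and Silva \cite{BS} later showed that the ambiguity does not
rely on CKM unitarity: any two distinct weak phases can serve as a
basis for a decay amplitude. From this reparametrization invariance,
Baek et al.\ \cite{BBLS} deduced that NP in the $I=0$ amplitude of
$B\to\pi\pi$ is undetectable, whereas NP in the $I=2$ amplitude can be
seen. The invariance has also been examined for $b\to s$ modes
\cite{FJM}, $B\to DD$ \cite{JS} and $B\to K^*\pi$ \cite{CDOP}.

On the other hand, symmetries relating $b\to d$ to $b\to s$ evade the
invariance at least in part. U-spin gives $\phi_3$ from modes with
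large penguins \cite{Fleischer}. SU(3) pairs give NP parameters if the
NP is confined to $b\to s$ and its strong phases are neglected
\cite{DL}, and SU(3) fits are used to test the SM \cite{fits}. These
works treat particular amplitudes or sets of modes. We know of no
necessary and sufficient criterion for what can be measured when all
modes are combined, and of no proof that any number of assumptions
beyond the first is needed.

This leaves two questions. Can the penguin phase be measured if one has
every hadronic mode and exact SU(3)? If not, how many assumptions does
it take? In Sec.~2 we find the complete set of cleanly measurable
quantities, and the answer to the first question is {\it no}. In Sec.~3
we show that the answer to the second is {\it three} without flavour
symmetry, and {\it two} with isospin or SU(3). A single assumption can
test the SM value of the phase, but cannot measure the phase.

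\section{The General CKM Ambiguity}

We write the Hamiltonian \cite{BBL} for hadronic $b\to d$ and $b\to s$
decays with $\Delta C=0$ as
\beq
H=\lambda_u\cdot O_u+\lambda_c\cdot O_c+\sum_{j=1}^n p_j\cdot O_j
+{\rm h.c.},\qquad
\lambda_i=(V_{ib}^*V_{id},\,V_{ib}^*V_{is}).
\label{H}
\eeq
The dot sums over the $d$ and $s$ components. $O_u$ and $O_c$ are the
current-current terms, whose matrix elements contain the $u$- and
$c$-quark loops. The $O_j$ are gluonic penguin operators, at a fixed
scale and in a fixed scheme, and the complex couplings $p_j$ are
unknown. For $n=1$, $O_1$ is the whole $t$-quark contribution, and
$p_1=\lambda_t$ in the SM. For $n=5$, NP may affect $Q_3,\dots,Q_6$ and
$Q_{8g}$ separately. The phase we wish to measure is
\beq
\theta=\arg p_1^d .
\eeq
We take $\lambda_u$, $\lambda_c$ and the $B_d$ and $B_s$ mixing
parameters as known, and omit electroweak penguins from Eq.~(\ref{H}).

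The argument of this section applies to any set of four-quark and
gluonic dipole operators for these transitions. Let $G$ be isospin,
U-spin or SU(3), and decompose
\beq
H=\sum_r\sum_k c_{rk}\cdot O_{rk}+{\rm h.c.}
\eeq
The label $r$ specifies an irreducible representation $R$ of $G$ and a
parity. The $O_{rk}$ are linearly independent operator multiplets, with
phases chosen so that CP-conjugate amplitudes follow from
$c_{rk}\to c_{rk}^*$. Each vector $c_{rk}$ consists of a $b\to d$ part
$c_{rk}^d$ and a $b\to s$ part $c_{rk}^s$. We define the {\it coupling
spaces} of $H$ as the real spans
\beq
W_r={\rm span}_{\mathbb R}\{c_{r1},c_{r2},\dots\}.
\eeq
Let $\eta$ reverse the sign of all $b\to s$ parts. This changes no
observable, since $b\to d$ and $b\to s$ amplitudes do not interfere.

We call an analysis {\it clean} if all it uses about the operators is
that they are local, have spin zero, and have the stated $G$, parity
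and CP properties. It may use anything that holds for every such
operator. This includes the relations due to $G$ and their breaking to
any order, CPT, unitarity with measured rescattering, analyticity and
crossing.

Suppose that $H$ is the true Hamiltonian, and that we wish to exclude
another one, $H'$, whose coupling spaces are $W'_r$. If
$W_r\subset W'_r$ for all $r$, then $c_{rk}=\sum_l X^r_{lk}c'_{rl}$
with real $X^r$, and
\beq
H=\sum_{r,l}c'_{rl}\cdot\tilde O_{rl}+{\rm h.c.},\qquad
\tilde O_{rl}=\sum_k X^r_{lk}O_{rk}.
\label{mimic}
\eeq
The operator $\tilde O_{rl}$ has every property that a clean analysis
attributes to $O'_{rl}$. The analysis must therefore allow the matrix
elements of $O'_{rl}$ to equal those of $\tilde O_{rl}$. With this
choice $H'$ reproduces all decay amplitudes of all $b$-hadrons, and
cannot be excluded. The same holds if $\eta W_r\subset W'_r$ for all
$r$. Equation (\ref{mimic}) is the operator form of the invariance of
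Ref.~\cite{BS}.

We now show that there is no other ambiguity when $G$ is exact. For
each $R$ there is a final-state representation $F$ which $B_d^0$ and
$B_s^0$ can reach only through $R$:
\begin{center}
\begin{tabular}{l|l|l}
$G$ & $R$ & $F$ \\ \hline
isospin, $b\to d$ & $1/2,\ 3/2$ & $0,\ 2$\\
isospin, $b\to s$ & $0,\ 1$ & $0,\ 1$\\
U-spin & $1/2,\ 3/2$ & $0,\ 2$\\
SU(3) & $\bar 3,\ 6,\ \overline{15}$ & $1,\ 10,\ 27$
\end{tabular}
\end{center}
The last line follows from $3\otimes\bar3=1+8$, $3\otimes6=8+10$ and
$3\otimes\overline{15}=8+\overline{10}+27$.

Fix $r$, and regroup the operators so that $c_1,\dots,c_D$ is a basis
of $W_r$. Let $f$ run over final multiplets of type $F$, with the
parity that selects $r$. By the Wigner-Eckart theorem, the amplitudes
for $B_q^0$ ($q=d,s$) to decay to the flavour-neutral members of $f$,
and their CP conjugates, are $\Gamma_qz_q^f$ and $\Gamma_q\bar z_q^f$,
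where
\beq
z_q^f=\sum_kM_k^f\,c_k^q,\qquad \bar z_q^f=\sum_kM_k^f\,c_k^{q*}.
\eeq
The $M_k^f$ are reduced matrix elements, and $\Gamma_q$ is a
Clebsch-Gordan matrix.

This matrix is injective. For a singlet $F$ it is a nonzero number. In
every other case $F$ is the highest component of the tensor product,
and is spanned by the vectors $g\psi_1\otimes g\psi_2$, with $g\in G$
and $\psi_{1,2}$ of highest weight. The overlap of these vectors with
$z\otimes B_q^0$, for $z\ne0$, is a product of two nonzero analytic
functions on a connected group. It therefore does not vanish
identically.

An ideal time-dependent amplitude analysis of $f$ and its conjugate
thus gives $(z_q^f,\bar z_q^f)$ up to a common phase. By ideal we mean
that the multiplet can be projected out and discrete ambiguities
resolved. For the representation containing the gluonic penguins, $F$
is a singlet such as $\Psi\eta_1$, so no projection is needed.

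Now take any real linear functional that vanishes on $W'_r$, and write
it as $\ell=\ell_d+\ell_s$, with $\ell_q(c)=\re(v_q^\dagger c^q)$. The
quantity
\beq
L_q^f\equiv\tfrac12\left(v_q^\dagger z_q^f+v_q^T\bar z_q^f\right)
=\sum_kM_k^f\,\ell_q(c_k)
\eeq
has a measurable modulus, and $H'$ predicts $|L_d^f|=|L_s^f|$ whatever
its matrix elements are. The data satisfy this prediction only if
\beq
\sum_{k,l}\re(M_k^fM_l^{f*})
\left[\ell_d(c_k)\ell_d(c_l)-\ell_s(c_k)\ell_s(c_l)\right]=0
\quad\hbox{for all }f.
\eeq
We call the data {\it nondegenerate} if, for each $r$, the matrices
$\re(M_k^fM_l^{f*})$ span the real symmetric $D\times D$ matrices. This
is the generic case once $D(D+1)/2$ multiplets are measured. The
bracket must then vanish, so $\ell_d=\mp\ell_s$ on $W_r$. That is,
$\ell$ vanishes on $W_r$ or on $\eta W_r$. The functionals $\ell$ form
a vector space, which cannot be the union of two proper subspaces.
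Hence one sign serves for all of them: $\ell_d=-\sigma_r\ell_s$ on
$W_r$, with $\sigma_r=\pm1$. It follows that $W_r\subset W'_r$ or
$\eta W_r\subset W'_r$.

If the relative phases of different multiplets are also measured, only
one phase $\chi$, between the $B_d$ and $B_s$ amplitudes, remains free.
Then $H'$ predicts $L_d^f+e^{i\chi}L_s^f=0$, so that
$(e^{i\chi}-\sigma_r)L_s^f=0$. Either $\sigma_r=e^{i\chi}$, or every
$\ell_s$ vanishes on $W_r$ and $\sigma_r$ is arbitrary. The sign can
therefore be taken to be the same for all $r$. We have proved the
following.

\begin{quote}
{\it Given ideal, nondegenerate data generated by $H$, a Hamiltonian
$H'$ survives every clean test if and only if $W_r\subset W'_r$ for all
$r$, or $\eta W_r\subset W'_r$ for all $r$. The coupling spaces can
thus be measured, up to $\eta$, as the smallest ones that fit the data.
Nothing else about the couplings can be measured cleanly.}
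\end{quote}

Consider first what this means for isospin. In the SM the $\Delta
I=1/2$ couplings $\lambda_u^d$ and $\lambda_c^d$ already span $\mathbb
C$, for either parity. No NP with $\Delta I=1/2$ can then be detected
cleanly, in any combination of two-body, multibody and baryonic modes.
The $\Delta I=3/2$ space is the line $\mathbb R\lambda_u^d$, whose
direction relative to the mixing phase is $\phi_2$. NP in $b\to d$
decay is detectable exactly when it has a $\Delta I=3/2$ coupling off
this line. This extends the result of Ref.~\cite{BBLS} from $\pi\pi$ to
all modes.

For U-spin or SU(3), the penguin representation of Eq.~(\ref{H}) has
\beq
W=W_0+\sum_j\mathbb R\,p_j\subset\mathbb C^2,\qquad
W_0=\mathbb R\lambda_u+\mathbb R\lambda_c .
\eeq
The SM plane $W_0$ does not fill $\mathbb C^2$, which is why U-spin can
give $\phi_3$. NP in the penguin is now detectable exactly when some
$p_j$ lies outside $W_0$. However, $W$ is unchanged by $p_1\to
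p_1+a\lambda_u+b\lambda_c$ for real $a$ and $b$, and this moves $p_1^d$
over the whole complex plane. {\it Even with exact SU(3), a clean
analysis allows every value of $\theta$.}

Two examples with $n=1$ show how this comes about. Write
$p_1^q=\kappa_q\lambda_t^q$. CKM unitarity gives
$\im(\lambda_u^\dagger\lambda_c)=0$, the identity behind the U-spin
relation between CP asymmetries \cite{Gronau}. Since $\lambda_t\in
W_0$, every $p_1\in W_0$ obeys $\im(\lambda_t^\dagger p_1)=0$, or
\beq
\im\kappa_s=-|V_{td}/V_{ts}|^2\,\im\kappa_d\simeq-0.04\,\im\kappa_d .
\label{kappa}
\eeq
Thus $p_1=-\lambda_c$, which shifts $\theta$ by $\phi_1\simeq22^\circ$
and the $b\to s$ phase by only about $1^\circ$, cannot be cleanly
distinguished from the SM. By contrast, a common non-real factor
$\kappa_d=\kappa_s$ violates Eq.~(\ref{kappa}) and is detectable. But
all such factors give the same space, $W=W_0+\mathbb R\,i\lambda_t$.
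One learns that a new phase is present, and nothing about its size.

\section{The Cost of Resolving the Ambiguity}

Take any finite set of modes, counting helicity states and kinematic
points separately. Let $P=(P_u,P_c,P_1,\dots,P_n)$ be the matrix
elements of the operators of Eq.~(\ref{H}) in these modes. By {\it $m$
hadronic assumptions} we mean $m$ smooth real equations $h_i(P)=0$ with
independent differentials. They define a manifold $\Sigma$ of
codimension $m$. Setting a complex amplitude to zero counts as two
assumptions. The equations are statements about QCD, so they are fixed
independently of the data and do not contain the unknown $p_j$.

We say that the assumptions {\it determine} $\theta$ if, for couplings
in some open box $\Omega$ and $P$ in some open piece of $\Sigma$, the
data leave at most countably many values of $\theta$. This is a weak
requirement, which allows for all discrete ambiguities. It continues to
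hold if $\Omega$ or $\Sigma$ is made smaller. In particular, we may
always pass to a region where a given smooth map has constant rank.

We will establish the following.

\begin{quote}
{\it The least number of hadronic assumptions that determine $\theta$
is $2n+1$ if no flavour symmetry is used, and $n+1$ if isospin or exact
SU(3) is used. Fewer do not suffice for any number of modes.}
\end{quote}

We first prove the two lower bounds, and then give methods that attain
them.

\subsection{At least $n+1$ assumptions in every case}

Let $k$ run over the $n+1$ labels $u,c,2,\dots,n$, and let $c_k$ be the
corresponding coupling. For real $\epsilon_k$, the substitution
\beq
P_k\to P_k-\epsilon_kP_1,\qquad p_1\to p_1+\sum_k\epsilon_kc_k
\label{shift}
\eeq
leaves every amplitude unchanged. It is a case of Eq.~(\ref{mimic}), so
it respects $G$ and all other constraints open to a clean analysis.
These may therefore be imposed without being counted as assumptions.

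Suppose that $m\le n$. On a piece of $\Sigma$ where its rank is
constant, the $m\times(n+1)$ matrix $\partial h_i/\partial\epsilon_k$
has a smooth nonzero null vector $v_k(P)$. The flow $\dot
P_k=-v_k(P)P_1$, $\dot P_1=0$ stays in $\Sigma$. Its trajectories have
the form $P_k-\epsilon_k(t)P_1$, with $\dot\epsilon_k(0)=v_k$, and do
not depend on the couplings. If $p_1$ varies with $\epsilon_k(t)$ as in
Eq.~(\ref{shift}), the data stay fixed, while at $t=0$
\beq
\dot\theta=\im\frac{\sum_kv_kc_k^d}{p_1^d}.
\eeq
The numerator does not contain $p_1$. It is nonzero for almost all
$p_2,\dots,p_n$, because $v\neq0$ and $\lambda_u^d/\lambda_c^d$ is not
real. Hence $\dot\theta\ne0$ for almost all couplings in $\Omega$, and
the same data allow a continuum of values of $\theta$. So $m\ge n+1$.

\subsection{At least $2n+1$ assumptions without flavour symmetry}

Without flavour symmetry, the $b\to d$ matrix elements in $N$ modes are
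unconstrained complex numbers, as in Ref.~\cite{LSS}. Any information
on their phases now counts among the assumptions. If the assumptions
involve $b\to s$ matrix elements, we fix these and the $b\to s$
couplings at generic allowed values. This leaves a manifold of
codimension at most $m$. From here on we drop the superscript $d$, and
regard $E=\mathbb C^N$ as a real vector space with real dual $E^*$.

Write $p_j=a_j\lambda_u+b_j\lambda_c$ with real $a_j$, $b_j$. The
amplitudes are $A=\lambda_uU+\lambda_cC$ and $\bar
A=\lambda_u^*U+\lambda_c^*C$, where
\beq
U=P_u+\sum_ja_jP_j,\qquad C=P_c+\sum_jb_jP_j .
\label{UC}
\eeq
Let ${\cal T}_P$ be the tangent space of $\Sigma\subset E^{n+2}$. The
data do not depend on the overall phase of $P$. If $iP\notin{\cal T}_P$
at some point, the rephased copies of $\Sigma$ locally form a manifold
of smaller codimension which still determines $\theta$. We may
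therefore assume that
\beq
iP\in{\cal T}_P\quad\hbox{everywhere on }\Sigma .
\label{phase}
\eeq
The data are functions of $(U,C)$. So it is enough to show that $m\ge
2n+1$ whenever Eq.~(\ref{phase}) holds and $(U,C)$ determines $\theta$.

Where the map from $\Omega\times\Sigma$ to $(U,C)$ has constant rank,
$\theta$ is locally constant on its level sets. Then $d\theta$, which
is a nonzero multiple of $b_1da_1-a_1db_1$, is a linear combination of
$dU$ and $dC$. At each point there are thus $\alpha,\beta\in E^*$ such
that
\beq
\alpha(dU)+\beta(dC)=b_1\,da_1-a_1\,db_1 .
\eeq
Let ${\cal N}_P$ be the $m$-dimensional space of covectors that vanish
on ${\cal T}_P$. The components of this equation along $da_1$, $db_1$
and $\Sigma$ give
\begin{gather}
\alpha(P_1)=b_1,\qquad \beta(P_1)=-a_1,\label{ab}\\
\omega\equiv(\alpha,\ \beta,\ a_1\alpha+b_1\beta,\ \dots,\
a_n\alpha+b_n\beta)\in{\cal N}_P .\label{omega}
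\end{gather}
The same space ${\cal N}_P$ must contain such an $\omega$ for every
choice of couplings in $\Omega$. Let $e_u,e_c,e_1,\dots,e_n$ be the
maps from ${\cal N}_P$ to $E^*$ that pick out the components of a
covector.

We first show that, at some $P$, a real combination of $e_u$ and $e_c$
has rank at least two. Suppose not. Then at every $P$ we have
$e_u(\xi)=f(\xi)\nu$ and $e_c(\xi)=g(\xi)\nu'$, for real linear
functions $f$, $g$ on ${\cal N}_P$. By Eq.~(\ref{ab}) we can normalize
$\nu(P_1)=\nu'(P_1)=1$. Since $(f(\omega),g(\omega))=(b_1,-a_1)$ ranges
over an open set, $f$ and $g$ are independent. The image of $e_u+e_c$
then contains both $\nu$ and $\nu'$, which forces $\nu'=\nu$. Equation
(\ref{omega}) becomes
\beq
\omega=(b_1,\ -a_1,\ 0,\ a_2b_1-b_2a_1,\ \dots,\ a_nb_1-b_na_1)\,\nu .
\eeq
The nonzero entries are linearly independent polynomials in the
couplings. Hence the span of these covectors contains
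$(\nu,0,0,\dots)$ and $(0,\nu,0,\dots)$. As $e_u$ and $e_c$ take values
only in $\mathbb R\nu$, the tangent space splits:
\beq
{\cal T}_P=\Pi\times\Pi\times{\cal T}',\qquad
\Pi=\ker\nu,\quad {\cal T}'\subset E^n .
\eeq
By the constant rank theorem, $P_u$ and $P_c$ then range locally over
two hypersurfaces $S_u$ and $S_c$, and the pair $(P_u,P_c)$ fills an
open subset of $S_u\times S_c$. The tangent planes of $S_u$ at $P_u$
and of $S_c$ at $P_c$ both equal $\Pi$. Since the two points vary
independently, $\Pi$ is constant, and $S_u$ is a piece of a hyperplane
parallel to $\Pi$. Equation (\ref{phase}) gives $iP_u\in\Pi$ for all
$P_u\in S_u$. Taking differences, we find $i\Pi\subset\Pi$, so that
$\Pi$ is a complex subspace. This is impossible, because its real
dimension $2N-1$ is odd.

Choose, then, a point $P$ at which some combination of $e_u$ and $e_c$
has rank at least two, and set
\beq
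Z=e_n-a_ne_u-b_ne_c .
\eeq
Some $2\times2$ minor of $Z$ is a polynomial in $(a_n,b_n)$ with a
nonzero quadratic part. We can therefore fix $(a_n,b_n)$, within the
range allowed by $\Omega$, so that $Z$ has rank at least two at and
near $P$. Thus $\dim\ker Z\le m-2$. If $n=1$, the kernel contains the
nonzero covector $\omega$, and so $m\ge3$.

For $n>1$ we use induction. Consider the map
\beq
\pi(P)=(P_u+a_nP_n,\ P_c+b_nP_n,\ P_1,\dots,P_{n-1}).
\eeq
Composition with $\pi$ identifies the covectors that vanish on
$\pi({\cal T}_P)$ with $\ker Z$. A small piece of $\Sigma$ near $P$ on
which $\pi$ has constant rank is therefore mapped onto a manifold
$\Sigma'\subset E^{n+1}$ of codimension at most $m-2$. Since $\pi$ is
complex linear, $\Sigma'$ satisfies Eq.~(\ref{phase}). Moreover, $U$
and $C$ are given in terms of $\pi(P)$ by Eq.~(\ref{UC}) with $n-1$
penguin operators, so $\Sigma'$ determines $\theta$ in that problem.
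Hence $m-2\ge2(n-1)+1$, which is $m\ge2n+1$.

\subsection{Methods that attain the bounds}

Take first $n=1$, no symmetry, and one mode such as $B_d^0(t)\to
K^0\bar K^0$. Its time-dependent rate gives $\bar A/A$ up to a discrete
ambiguity, and hence
\beq
\rho\equiv\frac UC=-\frac{\lambda_c^*A-\lambda_c\bar A}
{\lambda_u^*A-\lambda_u\bar A}.
\eeq
Let theory supply three real numbers: the complex ratio $y=P_u/P_c$,
and the phase $\delta$ of $\tau=P_1/P_c$. From
$\rho=(y+a_1\tau)/(1+b_1\tau)$ we obtain
\beq
w\equiv(\rho-y)e^{-i\delta}=|\tau|(a_1-b_1\rho).
\eeq
If there is direct CP violation, then $\im\rho\ne0$, and we can solve
for $|\tau|a_1$ and $|\tau|b_1$. The unknown $|\tau|$ drops out of the
phase:
\beq
\theta=\arg\left[-\frac{\lambda_u\im(w\rho^*)+\lambda_c\im w}
{\im\rho}\right].
\label{three}
\eeq

For $n>1$, take $n$ amplitudes whose relative phases are measured in
one time-dependent angular or Dalitz-plot analysis. Generically there
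is a unique direction $x\in\mathbb C^n$ with $x\cdot P_j=0$ for
$j=2,\dots,n$. It is specified by $2n-2$ real numbers. The combinations
$x\cdot A$ and $x\cdot\bar A$ contain only one penguin operator, so
Eq.~(\ref{three}) applies to them. The total is $2n+1$ assumptions.

With isospin, the $\Delta I=3/2$ amplitude provides a reference for the
strong phases. In $B\to\pi\pi$, and in each polarization of
$B\to\rho\rho$, the isospin amplitudes are
$A_0=\lambda_uU+\lambda_cC$ and $A_2=\lambda_uT$. Up to discrete
ambiguities, the isospin triangles \cite{GL} give
\beq
\frac{A_0}{A_2}=\frac UT+\frac{\lambda_c}{\lambda_u}\frac CT,\qquad
\frac{\bar A_0}{\bar A_2}=\frac UT+\frac{\lambda_c^*}{\lambda_u^*}
\frac CT,
\eeq
and so both $U/T$ and $C/T$ are measured. For any matrix element $X$,
let $\hat X\in\mathbb R^n$ list a fixed selection of $n$ of the numbers
$\re(X/T)$ and $\im(X/T)$ in such modes. The modes just named are
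enough for $n\le8$. Generically $\hat P_1,\dots,\hat P_n$ are linearly
independent.

Let theory supply the real unit vector $\nu$ orthogonal to $\hat
P_2,\dots,\hat P_n$, which takes $n-1$ numbers, together with
$\nu\cdot\hat P_u$ and $\nu\cdot\hat P_c$. Equation (\ref{UC}) gives
\beq
\lambda_u\,\nu\cdot(\hat U-\hat P_u)+\lambda_c\,\nu\cdot(\hat C-\hat P_c)
=(\nu\cdot\hat P_1)\,p_1 .
\eeq
The left side is known, and $\nu\cdot\hat P_1$ is real and nonzero.
This yields $\theta$ modulo $\pi$ from $n+1$ assumptions. For $n=1$
they are simply the values of $\re(P_u/T)$ and $\re(P_c/T)$ in
$B\to\pi\pi$. Since SU(3) contains isospin, the same method attains the
bound for SU(3), and the proof is complete. Only this last construction
uses the neglect of electroweak penguins. With SM couplings they can be
absorbed into $O_u$ and $O_c$, which affects neither lower bound.

It remains to see why the count in Ref.~\cite{LSS} is different. There
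the $u$-quark term is eliminated by CKM unitarity, and the phase of the
$t$-quark term is then allowed to vary. For a general coupling $p_1$,
the elimination gives
\beq
A=\lambda_c\Big(P_c-\frac{b_1}{a_1}P_u\Big)
+p_1\Big(P_1+\frac{1}{a_1}P_u\Big).
\eeq
The two brackets equal the hadronic quantities $P_c-P_u$ and $P_1-P_u$
only at the SM point $a_1=b_1=-1$. One condition on them thus gives a
valid test of the SM. Away from that point the brackets depend on the
coupling being measured, so the same condition is no longer a statement
about QCD alone. It becomes one if $P_u$ is negligible, but this adds
two real assumptions and brings the total to three.

In summary, a clean analysis of hadronic $B$ decays measures the
coupling spaces and nothing more, and these do not fix the phase of the
$b\to d$ penguin. Estimates of the sizes of matrix elements can still
restrict that phase to a range. To determine it takes three hadronic
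assumptions, or two with isospin or SU(3). If the five gluonic penguin
operators have independent couplings, it takes eleven, or six with
either symmetry.

\end{document}
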